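\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\def\FF{\mathbb{F}}
\def\QQ{\mathbb{Q}}
\def\RR{\mathbb{R}}
\def\TT{\mathbb{T}}
\def\ZZ{\mathbb{Z}}
\def\cB{\mathcal{B}}
\def\cP{\mathcal{P}}
\def\cY{\mathcal{Y}}
\def\Gal{\operatorname{Gal}}
\def\Frac{\operatorname{Frac}}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}{Definition}

\begin{document}

\title{The algebraic closure of the power series field,
described by exponents alone}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $K$ be any field. We prove that a nonzero generalized power series $x$
with rational exponents is algebraic over $K((t))$ if and only if the
fractional parts of the exponents of $x$ and $1/x$ have countable closure.
No condition on the coefficients is needed, and ``countable'' cannot be
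relaxed to ``nowhere dense''. In positive characteristic we also give a
criterion with no condition on the support, namely a local form of
Kedlaya's twist-recurrence.
\end{abstract}

\section{Introduction}

Let $K$ be a field. A \emph{generalized power series} over $K$ is a formal
sum $x=\sum_i x_it^i$ whose \emph{support}, the set of exponents $i$ with
$x_i\neq0$, is well-ordered. The series with rational exponents form a field
$K((t^\QQ))$, which is algebraically closed when $K$ is. We ask which of its
elements are algebraic over the Laurent series field $K((t))$.

In characteristic $0$, the Newton--Puiseux theorem says that they are the
elements of $\cP=\bigcup_n K((t^{1/n}))$. In characteristic $p>0$ there are
others, such as Abhyankar's root $\sum_{n\ge1}t^{-1/p^n}$ of
$x^p-x=t^{-1}$ \cite{abh}. One restriction on denominators survives
(see \cite{ray} and \cite[Theorem~1]{ked1}).

\begin{thm}[Huang, Rayner, \c{S}tef\u anescu]\label{thm:ray}
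In characteristic $p$, every series algebraic over $K((t))$ is supported on
$\frac1m\ZZ[1/p]$ for some $m\geq1$.
\end{thm}

For $K$ algebraically closed of characteristic $p$, Kedlaya
\cite[Theorem~8]{ked1} proposed a criterion in three parts.
\begin{enumerate}
\item The support lies in a set $S_{a,b,c}$, consisting of the numbers
$(m-s)/a$, where $m\ge-b$ is an integer and $s\in[0,1)$ has base $p$ digit
sum at most $c$.
\item For each $m$, the sequences of coefficients obtained by inserting
more and more zeroes at one place in the expansion of $s$ satisfy a common
recurrence $d_0c_n+d_1c_{n+1}^p+\dots+d_kc_{n+k}^{p^k}=0$.
\item The functions $s\mapsto x_{(m-s)/a}$ span a finite-dimensional space
over $K$.
\end{enumerate}
Such series are called \emph{twist-recurrent}. Kedlaya later showed that
this criterion is correct for $K=\overline{\FF}_p$ but too restrictive for
larger $K$ \cite{ked3}. His corrected criterion keeps the first condition,
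and constrains the coefficients by a semilinear version of the finite
automata of \cite{ked2}. For necessary conditions on the order type of the
support, see Lisinski \cite{lis}.

Both of Kedlaya's criteria combine a condition on the support with a
condition on the coefficients. Our main result, Theorem~\ref{thm:main},
shows that either kind of condition is enough by itself.
\begin{itemize}
\item Over any field, $x\neq0$ is algebraic if and only if the fractional
parts of the exponents of $x$ \emph{and of $1/x$} have countable closure.
This criterion mentions neither coefficients, nor digits, nor the
characteristic.
\item Over any field of characteristic $p$, perfect or not, $x$ is algebraic
if and only if its coefficients, grouped into Laurent series, satisfy some
recurrence near each real number. The recurrence and its order may vary
from point to point, and no analogue of conditions 1 and 3 is imposed.
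\end{itemize}
The first criterion is topologically optimal: Theorem~\ref{thm:sharp} gives
a transcendental $x$ for which the closure in question is nowhere dense.

The first criterion was suggested by a remark in \cite[\S3]{ked1}, where it
is asserted without proof that the inverse of a transcendental series of the
special form $\sum x_nt^{-1/p^n}$ is supported on no $S_{a,b,c}$. It is
similar in spirit to the theorem of Harris and Sibuya on reciprocals of
solutions of linear differential equations \cite{hs}. The study of a series
through its truncations near limit points is due to Berarducci \cite{ber}.
He, and later L'Innocente and Mantova \cite{lm}, applied it to factorization
of series with nonpositive exponents in characteristic $0$. We understand
that a polynomial presentation of that ring has recently been announced in
connection with Conway's refinement conjecture; Lemma~\ref{lem:tower} below
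is a statement of the same kind, proved here in all characteristics.

\section{Lemmas}

Limit points of a support may be irrational, so we work in the field
$H=K((t^\RR))$, with its valuation $v$. Put $F=K((t))$ and $\TT=\RR/\ZZ$.
For $x\in H$, let $C(x)$ be the closure of the image of the support of $x$
in $\TT$. Then
\[
C(x+y)\subseteq C(x)\cup C(y),\qquad C(xy)\subseteq C(x)+C(y).
\]
We call $x$ \emph{scattered} if $C(x)$ is countable. The scattered series
form a ring $V$. Those with $C(x)$ finite form the subring
$V_0=\sum_{\gamma\in\RR}Ft^\gamma$. By Baire's theorem, a nonempty countable
closed subset of $\TT$ has an isolated point.

For $U\subseteq\TT$, let $x|_U$ be the sum of the terms of $x$ whose
exponents map into $U$. An \emph{arc} is the image of an open interval of
length less than $1$. An arc $U$ is \emph{admissible} for $x$ if its
endpoints lie outside $C(x)$, and in that case $x|_U$ is a \emph{piece} of
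$x$. A small motion of the endpoints does not change the piece. We may
therefore always arrange that $U$ is also admissible for finitely many other
given scattered series. A set of series is \emph{stable} if it contains all
pieces of its elements.

\begin{lem}\label{lem:isolate}
Let $A$ be a ring with $V_0\subseteq A\subseteq H$, and let
$x\in V\setminus A$. There exist $\gamma\in\RR$ and $\delta_0\in(0,1/2)$
such that, for $z=t^{-\gamma}x$, the pieces
\[
z^{(\delta)}=z|_{(-\delta,\delta)}
\qquad(0<\delta<\delta_0,\ \pm\delta\notin C(z))
\]
all lie in the same nonzero class of $H/A$.
\end{lem}

\begin{proof}
Call a point of $\TT$ regular if it has an open neighborhood in which every
admissible arc $U$ satisfies $x|_U\in A$. The regular points form an open
set containing $\TT\setminus C(x)$. If the closure of an admissible arc $U$
consists of regular points, then $x|_U\in A$: by compactness, it suffices to
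subdivide $U$ finely at points outside $C(x)$. The same argument applies to
the whole circle. Since $x\notin A$, the irregular points form a nonempty
countable closed set. Let $\gamma$ represent an isolated point of this set.
After multiplying by $t^{-\gamma}$, we may assume that $\gamma=0$ and that
$0$ is the only irregular point in $[-\delta_0,\delta_0]$.

Consider admissible arcs $U\subseteq(-\delta_0,\delta_0)$. None has $0$ as
an endpoint, since $0\in C(x)$. Thus $x|_U\in A$ whenever $0\notin U$. It
follows that the pieces $x|_U$ with $0\in U$ are all congruent modulo $A$.
Their class is nonzero because $0$ is irregular.
\end{proof}

We say that $y\in V$ is \emph{concentrated over} a subring $A\subseteq V$
if, for every $\eta>0$, some $y'\in y+A$ has $C(y')\subseteq[-\eta,\eta]$.
The next lemma is the heart of the paper. Its second part is modeled on the
Kolchin--Ostrowski theorem on antiderivatives \cite{kol}. A polynomial
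$\Phi$ is \emph{additive} if $\Phi(Y+Z)=\Phi(Y)+\Phi(Z)$ identically.

\begin{lem}\label{lem:key}
Let $A$ be a stable ring with $V_0\subseteq A\subseteq V$, and let
$y=(y_1,\dots,y_r)$ be a tuple of series concentrated over $A$.
\begin{enumerate}
\item The ring $A[y]$ is stable.
\item If $y_1,\dots,y_r$ are algebraically dependent over $A$, then
$\Phi(y)\in A$ for some nonzero additive $\Phi\in F[Z_1,\dots,Z_r]$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $Y$ and $Z$ be $r$-tuples of variables. For $f\in V[Z]$, define $f|_U$
coefficientwise, and let $C(f)$ be the union of the sets $C(a)$ over the
coefficients $a$ of $f$. We claim that each of the $A$-modules
\[
M_n=\{P(y+Z):P\in A[Y],\ \deg P\le n\}\subseteq V[Z]
\]
is stable. This holds for $M_0=A$, and we proceed by induction on $n$.

Let $f=P(y+Z)\in M_n$, and let $\sum_\alpha a_\alpha Y^\alpha$ be the
homogeneous part of $P$ of degree $n$. Let $U$ be admissible for $f$; we may
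assume that it is admissible for every $a_\alpha$. Choose $\eta>0$ so that
the endpoints of $U$ are at distance greater than $n\eta$ from every
$C(a_\alpha)$. Choose $y_j'\in y_j+A$ with $C(y_j')\subseteq[-\eta,\eta]$,
and put
\[
g=\sum_\alpha a_\alpha(y'+Z)^\alpha .
\]
Then $f-g\in M_{n-1}$. Multiplication by $(y'+Z)^\alpha$ moves exponents by
at most $n\eta$ in $\TT$, so it carries no exponent of $a_\alpha$ across an
endpoint of $U$. Hence $U$ is admissible for $g$, and
\[
g|_U=\sum_\alpha (a_\alpha|_U)(y'+Z)^\alpha\in M_n .
\]
The arc $U$ is then admissible for $f-g$, so $(f-g)|_U\in M_{n-1}$ by
induction. This proves the claim. Setting $Z=0$ gives the first assertion.

For the second, choose a nonzero $P\in A[Y]$ of least total degree $n$ with
$P(y)=0$, and put $f=P(y+Z)\ne0$. The set $C(f)$ has an isolated point,
represented by some $\gamma\in\RR$. Being isolated, this point is the class
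of an exponent that occurs in $f$. The piece of $f$ on a short arc around it
is therefore $t^\gamma\Phi(Z)$, with $0\neq\Phi\in F[Z]$. We have
$\Phi(0)=0$ because $f(0)=0$. By the claim $\Phi\in M_n$, say
\[
\Phi(Z)=Q(y+Z),\qquad Q\in A[Y],\quad \deg Q\le n.
\]
Write $Q(Y+Z)=\sum_\alpha Q_\alpha(Y)Z^\alpha$ and
$\Phi=\sum_\alpha\phi_\alpha Z^\alpha$. For $\alpha\ne0$, the polynomial
$Q_\alpha-\phi_\alpha\in A[Y]$ vanishes at $y$ and has degree less than $n$,
so it is zero. Thus
\[
Q(Y+Z)=Q(Y)+\Phi(Z).
\]
Setting $Y=0$ gives $Q=Q(0)+\Phi$, and the identity then shows that $\Phi$
is additive. Finally $Q(y)=\Phi(0)=0$, so $\Phi(y)=-Q(0)\in A$.
\end{proof}

Fix an algebraically closed field $\Omega\supseteq H$, and let $E$ be the
algebraic closure of $\Frac V_0$ in $\Omega$. For an $E$-subalgebra $R$ of
$\Omega$, let $R^+$ be the smallest subring of $\Omega$ containing $R$ with
the following property: if $\Phi(z)\in R^+$ for a nonzero additive
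$\Phi\in E[Z]$ in one variable, then $z\in R^+$. This ring is integral over
$R$. In characteristic $0$ it equals $R$.

\begin{lem}\label{lem:tower}
There is a set $\cY\subseteq V$, algebraically independent over $E$, such
that $V\subseteq E[\cY]^+$.
\end{lem}

\begin{proof}
We define stable rings $A_\beta$ by transfinite recursion, starting from
$A_0=V_0$ and taking unions at limit ordinals. If $A_\beta\neq V$,
Lemma~\ref{lem:isolate} provides a series $y_\beta\in V\setminus A_\beta$
concentrated over $A_\beta$, namely any of the $z^{(\delta)}$. The ring
$A_{\beta+1}=A_\beta[y_\beta]$ is stable by Lemma~\ref{lem:key}. The chain
increases strictly, so it reaches $V$.

Let $\cY$ consist of those $y_\beta$ which are transcendental over
$A_\beta$. This set is algebraically independent over $V_0$, hence over $E$.
By Lemma~\ref{lem:key}, every other $y_\beta$ satisfies
$\Phi(y_\beta)\in A_\beta$ for some nonzero additive $\Phi\in F[Z]$. By
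induction, every $A_\beta$ lies in $E[\cY]^+$.
\end{proof}

From now on put $R=E[\cY]$ and $L_0=\Frac R$. Let $w$ be an extension to the
algebraic closure of $L_0$ of the discrete valuation $-\deg$, where $\deg$
is the total degree in $\cY$. The next lemma adapts the standard argument
that a connected \'etale cover of the affine line whose Galois group is a
$p$-group has only one point at infinity.

\begin{lem}\label{lem:pole}
If $u\in\Frac R^+$ is integral over $R$ and $u\notin E$, then $w(u)<0$.
In particular, every unit of $R^+$ lies in $E$.
\end{lem}

\begin{proof}
The second assertion follows by applying the first to $u$ and $1/u$. The
ring $R$ is integrally closed, so the first is clear in characteristic $0$.
Assume that the characteristic is $p$.

A nonzero additive $\Phi\in E[Z]$ is either a monomial or has a root
$c\ne0$. In the latter case $\Phi(cZ)=\Psi(Z^p-Z)$ with $\Psi$ additive of
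smaller degree. Thus $R^+$ is obtained from $R$ by repeatedly adjoining
$p$-th roots and roots of equations $z^p-z=a$. Frobenius carries equations
of this shape to equations of the same shape. After replacing $u$ by some
$u^{p^m}$, we may therefore assume that
\[
u\in L=L_0(z_1,\dots,z_n),\qquad z_j^p-z_j\in R[z_1,\dots,z_{j-1}].
\]
Adjoining conjugates, we may also assume that $L/L_0$ is Galois. Each step
of the tower has degree $1$ or $p$, so $G=\Gal(L/L_0)$ is a $p$-group. In a
step of degree $p$, the element $-z_j^{p-1}$ has trace $1$. The product
$\theta$ of these elements is integral over $R$ and has trace $1$ from $L$
to $L_0$.

We show that $G$ fixes the restriction of $w$ to $L$. Otherwise the
decomposition group $D$ of $w$ is a proper subgroup of the $p$-group $G$,
and so lies in the kernel of a nonzero homomorphism $\chi:G\to\FF_p$. The
element $z=-\sum_{\tau\in G}\chi(\tau)\tau\theta$ is integral over $R$ and
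satisfies $\sigma z=z+\chi(\sigma)$ for all $\sigma\in G$. For any $z\in L$
with these two properties, $f=z^p-z$ lies in $R\setminus E$. Choose $z$ so
that $\deg f$ is minimal. Then $w(f)=pw(z)<0$.

The fixed field of $D$ contains $z$, and it has the same value group and
residue field as $L_0$ \cite[Chap.~I, \S7]{ser}. Hence $w(z-g)>w(z)$ for
some $g\in L_0$, and
\[
w(f-g^p)=w\bigl((z-g)^p-z\bigr)>w(f).
\]
The leading form of $f$ is thus the $p$-th power of a rational function $h$,
and necessarily $h\in R$. Replacing $z$ by $z-h$ replaces $f$ by $f-h^p+h$,
which has smaller degree. This is a contradiction.

Consequently, if $w(u)\ge0$ then $w(\sigma u)\ge0$ for all $\sigma\in G$.
The coefficients of $\prod_\sigma(X-\sigma u)$ then lie in $R$ and have
degree at most $0$, so $u\in E$.
\end{proof}

The last lemma removes the irrational exponents.

\begin{lem}\label{lem:descent}
Every $x\in K((t^\QQ))\cap E$ is algebraic over $F$.
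\end{lem}

\begin{proof}
Take a nontrivial relation $\sum a_jx^j=0$ with $a_j\in V_0$. After
multiplying by some $t^\gamma$, we may assume that one of the $a_j$ has a
rational exponent. Discarding all terms with irrational exponents leaves the
nontrivial relation $\sum (a_j|_{\QQ/\ZZ})x^j=0$. Its coefficients lie in
$\cP$, which is algebraic over $F$.
\end{proof}

\section{The main result: two criteria for algebraicity}

We first formulate the local recurrence condition. For $x\in H$ and
$\gamma\in\RR$, put
\[
x[\gamma]=\sum_{m\in\ZZ}x_{\gamma+m}t^m\in F.
\]
The map $x\mapsto x[\gamma]$ is $F$-linear.

\begin{defn}
Let $M$ be a field of characteristic $p$. A function $f:\RR\to M$ is
\emph{locally twist-recurrent} if for every $\gamma\in\RR$ there exist
$k\ge0$ and $d_0,\dots,d_k\in M$, not all zero, such that
\begin{equation}\label{eq:rec}
d_0f(\gamma+\epsilon)+d_1f(\gamma+\epsilon/p)^p+\dots
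+d_kf(\gamma+\epsilon/p^k)^{p^k}=0
\end{equation}
for all real $\epsilon\ne0$ sufficiently close to $0$.
\end{defn}

In the language of \cite{ked1}, the number $\gamma$ records the digits
before the inserted zeroes, and $\epsilon$ records those after them.

Consider the semilinear operator $(\varphi g)(\epsilon)=g(\epsilon/p)^p$ on
germs of functions on punctured neighborhoods of $0$. The condition at
$\gamma$ is equivalent to saying that the iterates under $\varphi$ of
$\epsilon\mapsto f(\gamma+\epsilon)$ span a finite-dimensional space. Hence
the functions satisfying it form a vector space over $M$.

\begin{thm}\label{thm:main}
Let $K$ be any field, and let $x\in K((t^\QQ))$ be nonzero. The following
are equivalent.
\begin{enumerate}
\item[(a)] The series $x$ is algebraic over $K((t))$.
\item[(b)] The fractional parts of the exponents of $x$ and $1/x$ form a
well-ordered subset of $[0,1)$.
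\item[(c)] The sets $C(x)$ and $C(1/x)$ are countable.
\end{enumerate}
If $K$ has characteristic $p>0$, they are also equivalent to the following.
\begin{enumerate}
\item[(d)] The function $\gamma\mapsto x[\gamma]$ from $\RR$ to $K((t))$ is
locally twist-recurrent.
\end{enumerate}
\end{thm}

\begin{proof}
The closure of a well-ordered subset of $\RR$ is well-ordered, hence
countable, so (b) implies (c). The rest reduces to three statements.
\begin{enumerate}
\item Condition (c) implies (a).
\item Condition (d) implies that the fractional parts of the exponents of
$x$ are well-ordered, and that $x$ is algebraic.
\item In characteristic $p$, condition (a) implies (d).
\end{enumerate}
Indeed, (a) then implies (b) in characteristic $p$, by statements 3 and 2
applied to $x$ and $1/x$. In characteristic $0$, (a) implies (b) by the
Newton--Puiseux theorem over $\overline K$.

\medskip\noindent 1.
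If (c) holds, then $x$ is a unit of $V$, and hence of $R^+$ by
Lemma~\ref{lem:tower}. By Lemma~\ref{lem:pole} it lies in $E$, and by
Lemma~\ref{lem:descent} it is algebraic over $F$.

\medskip\noindent 2.
Fix $\gamma$ and put $g(\epsilon)=x[\gamma+\epsilon]$. The support of $x$ is
well-ordered, so it is bounded below, and for each $m$ we have
$x_{\gamma+m+\epsilon}=0$ for all small $\epsilon>0$. Hence
\[
N(\delta)=\min_{0<\epsilon<\delta}v(g(\epsilon))\in\ZZ\cup\{\infty\}
\]
tends to $\infty$ as $\delta\to0$. Let $d_j$ be the first nonzero
coefficient in (\ref{eq:rec}). For small $\epsilon>0$ we have
\[
d_jg(\epsilon)^{p^j}=-\sum_{i>j}d_i\,g(\epsilon/p^{i-j})^{p^i}.
\]
So for small $\delta$,
\[
v(d_j)+p^jN(\delta)\ \ge\ \min_{i>j}\bigl(v(d_i)+p^iN(\delta)\bigr).
\]
This fails if $N(\delta)$ is finite and large. Thus $g(\epsilon)=0$ for all
small $\epsilon>0$. As $\gamma$ was arbitrary, there is no strictly
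decreasing sequence of fractional parts of exponents of $x$. These
fractional parts are therefore well-ordered, and in particular $x\in V$.

By Lemma~\ref{lem:descent}, it remains to show that $x$ lies in the field
$A=E\cap H$. Suppose not, and take $\gamma$, $\delta_0$ and $z$ from
Lemma~\ref{lem:isolate}. Note that $z[\epsilon]=x[\gamma+\epsilon]$. Choose
$\delta<\delta_0$ so that the recurrence at $\gamma$ holds for
$0<|\epsilon|<\delta$, and so that $\pm\delta/p^i\notin C(z)$ for
$0\le i\le k$. For $|\epsilon|\le1/2$ we have
\[
\bigl(z^{(\delta/p^i)}\bigr)^{p^i}[\epsilon]=
\begin{cases}
z[\epsilon/p^i]^{p^i}&\text{if }|\epsilon|<\delta,\\
0&\text{otherwise.}
\end{cases}
\]
The recurrence therefore says that
$\sum_id_i\bigl(z^{(\delta/p^i)}\bigr)^{p^i}\in F$. Each $z^{(\delta/p^i)}$
is congruent to $z^{(\delta)}$ modulo $A$, so
$\sum_id_i\bigl(z^{(\delta)}\bigr)^{p^i}\in A$. Since $A$ is algebraically
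closed in $H$, we get $z^{(\delta)}\in A$, contrary to
Lemma~\ref{lem:isolate}.

\medskip\noindent 3.
We may assume that $K$ is algebraically closed. Indeed, a $K$-linear map
$\overline K\to K$ extends coefficientwise to an $F$-linear map
$\overline K((t))\to F$, and a suitable such map turns a nontrivial
recurrence over $\overline K((t))$ into one over $F$. We now follow the
Artin--Schreier strategy of \cite{ked1}.

Let $\cB$ be the set of $b\in K((t^\QQ))$ with bounded support for which
$i\mapsto b_i$ is a locally twist-recurrent function $\RR\to K$. We first
show that $\cB$ is a ring. Consider the $K$-algebra of series with
nonpositive real exponents, modulo the ideal of series whose support is
bounded away from $0$. Let $b^{|\gamma}$ be the class of
$\sum_{i\le\gamma}b_it^{i-\gamma}$ in this quotient. For the function
$i\mapsto b_i$, equation (\ref{eq:rec}) is automatic for small $\epsilon>0$.
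For small $\epsilon<0$ it says that $\sum_i d_i(b^{|\gamma})^{p^i}\in K$.
A nontrivial relation of this form exists if and only if $b^{|\gamma}$ is
integral over $K$. Closure of $\cB$ under products now follows from
Berarducci's formula \cite{ber}
\[
(bb')^{|\gamma}=\sum_{\alpha+\beta=\gamma}b^{|\alpha}\,b'^{\,|\beta}.
\]
Here $(\alpha,\beta)$ runs over $X\times X'$, where $X$ and $X'$ are the
closures of the two supports. To verify the formula, note that $X$ and $X'$
are compact and well-ordered, so the sum is finite. A pair
$(i,j)\in X\times X'$ with $i+j$ close enough to $\gamma$ is close to exactly
one of these $(\alpha,\beta)$, and then $i\le\alpha$ and $j\le\beta$.
Conversely, these inequalities force $(i,j)$ to be close to $(\alpha,\beta)$
when $i+j$ is close to $\gamma$.

Let $L$ be the $F$-span of $\cB$; it is a ring containing $\cP$. For
$b\in\cB$, the function $\gamma\mapsto b[\gamma]$ is locally a finite
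$F$-linear combination of translates of $i\mapsto b_i$. So every element of
$L$ satisfies (d). By statement 2, $L$ is algebraic over $F$, and hence is a
field.

Next we solve $z^p-z=y$ in $L$, for any $y\in L$. The sum $y_-$ of the terms
of $y$ with negative exponents is a truncation of an element of $\cB$, so it
lies in $\cB$. By Hensel's lemma, $z^p-z=y-y_-$ has a solution in the
complete field $F(y-y_-)\subseteq L$. By additivity, it remains to solve
$z^p-z=y_-$. Take
\[
z=\sum_{n\ge1}y_-^{1/p^n}.
\]
The summands lie in $\cB$, and for each $\eta>0$ only finitely many of them
have exponents below $-\eta$. Hence $z$ is a well-defined series with
bounded support, and $z^{|\gamma}$ is integral over $K$ for $\gamma\neq0$.
So is $z^{|0}$, because $(z^{|0})^p-z^{|0}=y_-^{|0}$. Thus $z\in\cB$.

By \cite[Lemma~3]{ked1}, which is unaffected by the correction in
\cite{ked3}, each finite extension of $F$ embeds in a field obtained from
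some $K((t^{1/n}))$ by successively adjoining roots of equations $z^p-z=y$.
Hence $L$ is an algebraic closure of $F$. It therefore contains $x$, and so
$x$ satisfies (d).
\end{proof}

\section{Variations}

Theorem~\ref{thm:main} identifies the units of Kedlaya's ring of series
supported on some $S_{a,b,c}$: each of them is algebraic, because these
series are scattered. The proof also shows how little the criterion of
\cite{ked1} needs to be changed if one wants recurrences with coefficients
in $K$.

\begin{cor}
Let $K$ be algebraically closed of characteristic $p$. A series
$x\in K((t^\QQ))$ lies in the completion of the algebraic closure of
$K((t))$ if and only if $i\mapsto x_i$ is locally twist-recurrent. It is
algebraic if and only if, in addition, the functions $s\mapsto x_{m-s}$ on
$[0,1)$, for $m\in\ZZ$, span a finite-dimensional space over $K$.
\end{cor}

\begin{proof}
The algebraic closure is the $F$-span $L$ of $\cB$, and its elements have
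both properties. The first property says that every truncation
$\sum_{i<n}x_it^i$ lies in $\cB$, so it describes the $t$-adic closure of
$L$. If the second also holds, choose a basis from among the given
functions. The corresponding series $\sum_sx_{m-s}t^{-s}$ lie in $\cB$, and
$x$ is an $F$-linear combination of them.
\end{proof}

Condition (c) concerns points of the hyperbola $XY=1$. The only feature of
this curve that matters is that it has two points at infinity.

\begin{cor}
Let $\Gamma$ be an irreducible affine curve over the algebraic closure of
$F$ in $\Omega$, whose normalization has at least two points at infinity.
If the coordinates of a point of $\Gamma$ are scattered elements of
$K((t^\QQ))$, then they are algebraic over $F$.
\end{cor}

\begin{proof}
Otherwise, by Lemma~\ref{lem:descent}, some coordinate lies outside $E$. The
point then defines an embedding $E[\Gamma]\to R^+$. Choose two points at
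infinity. By Riemann--Roch, each is the only pole of some nonconstant
function. These two functions are integral over $E[\Gamma]$, so $w$ is
negative on both by Lemma~\ref{lem:pole}. The restriction of $w$ to
$E(\Gamma)$ is then centered at both points, which is impossible.
\end{proof}

Finally, we show that countability is the right condition in (c).

\begin{thm}\label{thm:sharp}
For every field $K$, there is a series $x\in K((t^\QQ))$, transcendental
over $K((t))$, such that $C(x)\cup C(1/x)$ is nowhere dense in $\TT$.
\end{thm}

A closed nowhere dense subset of $\TT$ embeds in the Cantor set, and hence
in every uncountable compact metric space. So for a compact metric space
$X$, the hypothesis that $C(x)\cup C(1/x)$ embeds in $X$ forces $x$ to be
algebraic if and only if $X$ is countable.

\begin{proof}
We construct $x$ as a limit of Puiseux series, while enlarging two sets of
forbidden exponents. A \emph{state} is a triple $(x,I,J)$, where $x\in\cP$,
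$v(x-1)>0$, and $I,J\subseteq\TT$ are closed, with two properties. First,
$x|_I=0$ and $x^{-1}|_J=0$. Second, there is a constant $c\ge0$ such that
for all $a,b\in\cP$ the system
\begin{equation}\label{eq:lin}
(xh)|_I=a|_I,\quad (x^{-1}h)|_J=b|_J,\quad v(h)\ge\min(v(a),v(b))-c
\end{equation}
has a solution $h\in\cP$.

If $x,a,b\in K((t^{1/n}))$, then we may take $h\in K((t^{1/n}))$, by
discarding its other terms. Moreover, the second property persists, with the
same $c$, when $x$ is replaced by $x'\in\cP$ with $v(x'-x)>c$. Indeed, a
solution $h$ for $x$ solves the system for $x'$ up to the errors $(x-x')h$
and $(x^{-1}-x'^{-1})h$. Their valuations exceed $\min(v(a),v(b))$ by at
least $v(x'-x)-c$. We may thus iterate, and sum the corrections in a fixed
complete field $K((t^{1/n}))$.

Given a state, let $\lambda\in(0,1/2)$ be smaller than the distance from the
finite set $C(x)$ to $I$, the distance from $C(x^{-1})$ to $J$, and the
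distance between any two points of $C(x)$. We describe two moves.

\medskip\noindent\emph{Adding a gap.}
Let $\sigma\in C(x)$ and $N=[\rho,2\rho]$, where $0<2\rho<\lambda$. We claim
that $(x,I\cup(\sigma+N),J)$ is a state. The first property is clear. Given
$a$ and $b$, let $h$ solve (\ref{eq:lin}), and put
\[
h'=\frac{(a-xh)|_{\sigma+N}}{x|_{\{\sigma\}}}.
\]
Then $C(h')\subseteq N$. By the choice of $\lambda$,
\[
(xh')|_I=0,\qquad (x^{-1}h')|_J=0,\qquad
(xh')|_{\sigma+N}=(a-xh)|_{\sigma+N}.
\]
So $h+h'$ solves the enlarged system, with constant $c+v(x|_{\{\sigma\}})$.
By symmetry, we can also add to $J$ an interval arbitrarily near any point
of $C(x^{-1})$.

\medskip\noindent\emph{Adding a denominator.}
Let $\ell>1/\lambda$ be a prime dividing the denominator of no exponent of
$x$, and let $r\in1/\ell+\ZZ$ satisfy $r>2c$. We claim that there is a state
$(x',I,J)$ with $v(x'-x-t^r)>r$. Write
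\[
e(z)=\min\bigl(v(z|_I),\,v(z^{-1}|_J)\bigr).
\]
Start from $z=x(1+t^r)$. Since $(t^rx)|_I=0$ and $(t^rx^{-1})|_J=0$, we have
$e(z)\ge2r$. Given any $z\in\cP$ with $v(z-x)\ge r$ and
$2r\le e(z)<\infty$, solve (\ref{eq:lin}) for $z$ in place of $x$, with
$a=-z|_I$ and $b=z^{-1}|_J$. Then $v(h)\ge e(z)-c>r$, and $z'=z(1+h)$
satisfies
\[
z'|_I=0,\qquad z'^{-1}|_J=\Bigl(\frac{z^{-1}h^2}{1+h}\Bigr)\Big|_J .
\]
Hence $e(z')\ge2e(z)-2c>e(z)+r$. This iteration can be carried out in a
fixed field $K((t^{1/n}))$, where it stops at, or converges to, the required
$x'$.

\medskip
Now start from the state $(1,\emptyset,\emptyset)$. At stage $n$, with
current series $x^{(n)}$, add an interval to $I$ within distance $1/n$ of
each point of $C(x^{(n)})$, and an interval to $J$ within distance $1/n$ of
each point of $C(1/x^{(n)})$. Then add a denominator, with $\ell_n>n$ and
$r_n>r_{n-1}+1$, to obtain $x^{(n+1)}$.

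The series $x^{(n)}$ converge $t$-adically to some $x\in K((t^\QQ))$, and
$x|_I=0=x^{-1}|_J$ for all $I$ and $J$ that occur. Each exponent of $x$ is
an exponent of $x^{(n)}$ for all large $n$, so there are arcs disjoint from
$C(x)$ arbitrarily near its class. Thus $C(x)$ is nowhere dense, and
likewise $C(1/x)$. Finally, every $r_n$ is an exponent of $x$, and its
denominator is the prime $\ell_n$. So $x$ is transcendental, by
Theorem~\ref{thm:ray} or by the Newton--Puiseux theorem.
\end{proof}

\section{Desideratum: A Metric Criterion}

Theorems~\ref{thm:main} and~\ref{thm:sharp} determine how small
$C(x)\cup C(1/x)$ can be, as a topological space, when $x$ is
transcendental. They do not determine how small its Lebesgue measure can be.
We do not know whether a series $x\in K((t^\QQ))$ must be algebraic if
$C(x)$ and $C(1/x)$ both have measure zero. A proof would need a new idea,
since Lemmas~\ref{lem:isolate} and~\ref{lem:key} both rely on isolated
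points.

\end{document}
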